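# Shearless cantori and effective transport barriers in the standard nontwist map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of reversed-shear flows show that a sticky layer, marked by large finite-time rotation numbers, outlives the shearless curve. We identify the object that these large values detect in the standard nontwist map. For all parameters, the maximum of the time-$N$ rotation number lies within $1/N$ of a continuous function $\omega_*$ of the parameters, and $\omega_*$ is realized on a compact invariant set. For a residual set of rotation numbers, the minimal subsets of this set are Cantor sets. Shearless cantori therefore exist, which answers a question of Meiss, and they occur in broken barriers with arbitrarily long crossing times. Unlike the cantori of twist maps, they always have zero Lyapunov exponents. After breakup, the escape-time distribution decays more slowly than any exponential whenever $\omega_*$ is irrational, and no faster than a power law where $\omega_*$ first reaches a rational value. All the results are analytical.

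## I. Introduction

Zonal jets in fluids and reversed magnetic shear in plasmas lead to Hamiltonian systems whose rotation number has an extremum. The invariant curve at that extremum, the shearless curve, is an unusually resistant obstacle to transport. Its usual model is the standard nontwist map (SNTM) [1,2].

Transport can remain slow after this curve has disappeared. Szezech, Caldas, Lopes, Morrison and Viana [3,4] studied this *effective barrier* numerically. They located sticky structures with the finite-time rotation number (FTRN) and the finite-time Lyapunov exponent (FTLE), and suggested that the barrier is tied to large values of the FTRN. Later simulations found similar barriers near island chains of even period [5]. These works leave open which invariant object replaces the shearless curve, and why it should be sticky.

For twist maps the corresponding objects are the cantori of Aubry and Mather [6,7]. Meiss asked whether nontwist maps have shearless cantori (Questions I of [8]). To our knowledge this has remained open. KAM theory provides shearless curves [9] and meandering tori [10], but does not describe their remnants. Anti-integrable continuation [11] provides hyperbolic cantori, and we shall see that these cannot have the maximal rotation number.

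The closest rigorous results are topological. Conejeros and Tal [12], extending work of Le Calvez, realize every rotation number of an area-preserving map of the closed annulus on a compact invariant set, whose topology is not determined. They also bound rotational deviations in a region of instability, with an unspecified constant. Capiński, Gröger, Passeggi and Tal [13] give a criterion for unbounded transport in the SNTM and verify it by computer on a mesh of parameters.

In this paper we prove four theorems about the SNTM.

1. For all parameters, the largest time-$N$ FTRN is within $1/N$ of its limit $\omega_*$.
2. If $\omega_*$ is irrational, a nearly maximal FTRN forces a nearly vanishing FTLE.
3. Along any parameter path with nonzero perturbation on which $\omega_*$ varies, a residual set of its values is carried by shearless cantori.
4. After breakup, the remnant is sticky, with lower bounds on the escape-time distribution, at irrational $\omega_*$ and at the onset of each rational value.

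Section II introduces the map and its symmetries. Section III constructs arbitrarily strong effective barriers. Sections IV and V treat the rotation number and the two indicators. Section VI proves the existence of shearless cantori, and Section VII their stickiness. Our conclusions are in Section VIII.

## II. Standard nontwist map

The SNTM is
$$y_{n+1}=y_n-b\sin 2\pi x_n,\qquad x_{n+1}=x_n+a(1-y_{n+1}^2).$$
With $v=\sqrt a\,y$ and $\varepsilon=b\sqrt a$ it becomes the map $F$ given by
$$v_{n+1}=v_n-\varepsilon\sin 2\pi x_n,\qquad x_{n+1}=x_n+a-v_{n+1}^2. \tag{1}$$
We allow $0\le a\le1$ and $\varepsilon\ge0$, and write $z_n=(x_n,v_n)=F^nz$. The angle $x$ is lifted to $\mathbb R$. A subset of the cylinder and its lift are denoted by the same letter. The FTRN and the FTLE are
$$\omega_N(z)=\frac{x_N-x_0}{N}=a-\frac1N\sum_{n=1}^N v_n^2,\qquad \lambda_N(z)=\frac1N\ln\|DF^N(z)\|. \tag{2}$$

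The map commutes with $S(x,v)=(x+\frac12,-v)$ and with the unit translation $T=S^2$. For each integer $i$, the involution
$$R_i(x,v)=(i-x,\;v-\varepsilon\sin2\pi x)$$
satisfies $R_iF=F^{-1}R_i$ and $R_i=T^iR_0$. It fixes every point of the *symmetry line* $\ell_i=\{x=i/2\}$.

## III. Transport barrier

A *barrier* is a compact, connected, invariant subset of the cylinder that separates its two ends. Rotational invariant curves, including meanders, are examples. We say that the barrier is *broken* when no such set exists.

**Lemma 1.** *(i) For $\varepsilon>0$, every barrier lies in $|v|\le1/\varepsilon+\varepsilon/2$. There is none if $\varepsilon^2=ab^2>8$.*

*(ii) If the barrier is broken, then for every $h>0$ some orbit goes from $v<-h$ to $v>h$. Its image under $S$ crosses in the opposite direction.*

*Proof.* (i) Let $m$ be the maximum of $|v|$ on a barrier $\Gamma$. Using $S$, assume that it is attained at $v=m$. Since $\Gamma$ meets the line $x=1/4$, it contains a point with $v\le m-\varepsilon$. In particular $m\ge\varepsilon/2$.

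For $v>m-\varepsilon$, the two curves $x=3/4$ and $x=1/4+a-v^2$ miss $\Gamma$. Indeed, the image of the first and the preimage of the second lie above $v=m$.

Suppose that $v^2$ varied by more than 2 on the interval $\max(0,m-\varepsilon)<v<m$. The two curves would then meet on the cylinder at two heights whose squares differ by 1. Between these heights they would form a loop winding once around the cylinder, which would disconnect $\Gamma$.

Hence $\varepsilon(2m-\varepsilon)\le2$ if $m\ge\varepsilon$, and $m^2\le2$ if $m\le\varepsilon$. Both claims follow, since $1/\varepsilon+\varepsilon/2\ge\sqrt2$.

(ii) This is Birkhoff's argument. If no orbit crosses upward, then by symmetry none crosses downward. The connected invariant set $U=\bigcup_{n\in\mathbb Z}F^n\{v<-h\}$ then lies in $v\le h$. Let $V$ be the component of the complement of $\overline U$ that contains $\{v>h\}$. Its boundary is compact and invariant, and separates the ends. It is connected, because on the sphere obtained by adding the ends it bounds a complementary domain of a continuum. So it is a barrier. ∎

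Thus a single orbit crossing $|y|\le1/(ab)+b/2$ implies unbounded transport. This strip is always narrower than the one in Theorem 3 of [13], whose half-width is $\max\{2\sqrt{1+3/a}+b,\;2/(ab)\}$.

**Proposition 1.** *There is $h_*>0$ with the following property. For every $n$, some parameter path with $\varepsilon>0$ joins $a=0$ to $a=1$, and along it the barrier is broken but no orbit goes from $v\le-h_*$ to $v\ge h_*$ in $n$ or fewer iterations.*

*Proof.* We work in the rectangle $0\le a\le1$, $0\le\varepsilon\le3$. For small $\varepsilon$, uniformly in $a$, Moser's twist theorem [14] gives an invariant curve in $1<v<2$. Together with Lemma 1(i), this gives $h_*$ such that, whenever a barrier exists, one exists in $|v|<h_*$.

The set $\mathcal K$ of parameters with a barrier is therefore the set for which no orbit goes from $v<-h_*$ to $v>h_*$. It is compact, contains the bottom edge and misses the top edge.

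Let $\mathcal C$ consist of the top edge and of the parameters admitting a passage from $v\le-h_*$ to $v\ge h_*$ in at most $n$ steps. It is compact and disjoint from $\mathcal K$. No component of $\mathcal K\cup\mathcal C$ joins the top to the bottom, so the complement contains a path from the left edge to the right edge. ∎

Along this path every crossing orbit spends at least $n$ iterations in a strip of area $2h_*$. The area transmitted per iteration is therefore at most $2h_*/n$.

## IV. Rotation number

Let $D_N=\max_z(x_N-x_0)$. The point $(0,\sqrt a)$ is fixed, so $0\le D_N\le Na$. By (2) the maximum is attained where $v_1^2\le N$, so $D_N$ is continuous in the parameters. The sequence is subadditive, and we define the *maximal rotation number*
$$\omega_*=\lim_{N\to\infty} D_N/N=\inf_N D_N/N .$$

For $\varepsilon=0$ this is the rotation number of the shearless curve $v=0$. For any $\varepsilon$, we have $\omega_*=0$ at $a=0$ and $\omega_*=1$ at $a=1$. For $a\ge1/2$, the orbit of $(0,\sqrt{a-1/2})$ shows that $\omega_*\ge1/2$.

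Let $K_N$ be the least integer greater than $2N\omega_*$, and $J_N$ the greatest integer less than $2N\omega_*$.

**Theorem 1.** *For all parameters, all $N\ge1$ and all integers $i$,*
$$x_0\le i/2\quad\Longrightarrow\quad x_N<(i+K_N)/2. \tag{3}$$
*Moreover, $x_N>J_N/2$ for some initial point on $\ell_0$. Consequently*
$$\omega_*\le\max_z\omega_N<\omega_*+\frac1N,\qquad \Big|\max_{\ell_0}\omega_N-\omega_*\Big|<\frac1{2N}, \tag{4}$$
*and $\omega_*$ is a continuous function of $(a,\varepsilon)$.*

*Proof.* We use the classical fact that an orbit joining two symmetry lines is periodic (see, e.g., [15]). If $z\in\ell_0$ and $F^Nz\in\ell_j$, then $F^Nz=R_jF^Nz=T^jF^{-N}z$. Thus $F^{2N}z=T^jz$, and $j/(2N)\le\omega_*$.

It follows that $F^N\ell_0$ misses $\ell_{K_N}$. Along $\ell_0$ we have $x_N\to-\infty$ as $|v|\to\infty$, so $x_N<K_N/2$ on all of $\ell_0$. The connected set $F^{-N}\{x\ge K_N/2\}$ therefore misses $\ell_0$. It contains points far to the right, so it lies in $x>0$. This is (3) for $i=0$, and $S$ gives the other cases.

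Suppose that $x_N\le J_N/2$ on $\ell_0$. The same connectedness argument shows that $x_0\le i/2$ implies $x_N\le(i+J_N)/2$. Iterating gives $\omega_*\le J_N/(2N)$, a contradiction.

Choosing $i$ with $(i-1)/2<x_0\le i/2$ in (3) gives $x_N-x_0<N\omega_*+1$, and (4) follows. Finally, $\omega_*$ is the uniform limit of the continuous functions $D_N/N$. ∎

One line of initial conditions thus determines $\omega_*$, with an error bound that is the same before and after breakup.

We define the *shearless set* $\Sigma$ as the set of points whose orbits satisfy
$$|x_n-x_m-(n-m)\omega_*|\le1\qquad\text{for all }m,n\in\mathbb Z. \tag{5}$$
It is invariant and compact, and lies in $v^2\le2$. For $\varepsilon=0$ it is the shearless curve. An invariant probability measure is called *maximizing* if the mean of $x_1-x_0$ is $\omega_*$. The next lemma is a standard consequence of bounded deviations (compare [16]).

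**Lemma 2.** *Consider orbit segments with $N\to\infty$ and $\omega_N\to\omega_*$. Their empirical measures are tight, and all their limits are maximizing. Every maximizing measure is carried by $\Sigma$.*

*Proof.* By (2), the empirical mean of $v_1^2$ tends to $a-\omega_*$, which gives tightness. A limit measure is invariant, and by Fatou's lemma its mean displacement is at least $\omega_*$. It is also at most $D_N/N$ for every $N$, so the measure is maximizing.

Put $u(z)=\sup_{n\ge0}(x_n-x_0-n\omega_*)$. By (4) we have $0\le u\le1$, and by definition
$$u(z)\ge x_1-x_0-\omega_*+u(Fz).$$
For a maximizing measure both sides have the same integral, so equality holds along almost every orbit. Summing the equalities gives (5). ∎

In particular $\Sigma$ is nonempty. Long segments with nearly maximal FTRN spend nearly all their time close to it.

**Proposition 2.** *If $\omega_*$ is rational, $\Sigma$ contains a periodic orbit. If $\omega_*$ is irrational, each minimal set $\Lambda\subset\Sigma$ carries a continuous phase $\theta$ with*
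$$\theta\circ F=\theta+\omega_*,\qquad\theta\circ T=\theta+1,$$
*such that no multiple of $1/2$ lies strictly between $x(z)$ and $\theta(z)$. If in addition the barrier is broken, then $\theta$ is constant on each connected component of $\Lambda$, and the space of components is a Cantor set.*

*Proof.* If $\omega_*=r/q$, the plane map $T^{-r}F^q$ has a bounded orbit. It therefore has a fixed point, by Brouwer's plane translation theorem. The corresponding periodic orbit lies in $\Sigma$ by Lemma 2.

Let $\omega_*$ be irrational. On a minimal set, a continuous function with bounded Birkhoff sums is a continuous coboundary [17]. By (5) this provides $\theta$, up to a constant.

Let $z,w\in\Lambda$ satisfy $x(z)<i/2$ and $x(w)>j/2$. We claim that
$$\theta(z)-i/2\le\theta(w)-j/2 .$$
Otherwise, use minimality to choose $N\ge1$ and $m$ with $F^Nz$ very close to $T^mw$. Then $x_N>(j+2m)/2$, and comparing phases gives $j+2m-i>2N\omega_*$. This contradicts (3). We may therefore choose the constant so that the left side of the claim is always nonpositive and the right side always nonnegative. This is the asserted normalization.

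If the barrier is broken, Lemma 1(ii) shows that $\Lambda$ does not separate the ends. Cutting the cylinder along a line that avoids $\Lambda$, we lift $\Lambda$ homeomorphically to a compact subset of the plane. Let $g(z)$ be $\theta(z)$ minus the minimum of $\theta$ on the component of $z$. The function $g$ is invariant and upper semicontinuous, so it is constant by minimality. It vanishes somewhere, so $g=0$.

The space of components is thus infinite. It is also compact, metrizable, totally disconnected and minimal, so it is a Cantor set. ∎

## V. Indicators

We now relate the two diagnostics used in [4].

**Theorem 2.** *Let $\omega_*$ be irrational. Every invariant probability measure on $\Sigma$ has zero Lyapunov exponents. For each $\delta>0$ there are $\eta>0$ and $N_0$ such that, for all $z$ and all $N\ge N_0$,*
$$\omega_N(z)\ge\omega_*-\eta\quad\Longrightarrow\quad\lambda_N(z)\le\delta. \tag{6}$$

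*Proof.* Suppose that an ergodic measure $\mu$ on $\Sigma$ has a nonzero exponent. By area preservation it is hyperbolic. Katok's closing lemma [18] then gives a set of positive measure with the following property: an orbit segment of length $n$ that starts and ends in this set, at sufficiently close points, is shadowed as closely as desired by an orbit of period $n$. The lemma applies because $F$ can be changed at large $|v|$ into a smooth diffeomorphism of a torus.

Take a subset $B$ of that set with positive measure and small diameter, and lift it to a small subset of the plane. Let $n(z)$ be the first return time to $B$ on the cylinder, so that $F^{n(z)}z\in T^{m(z)}B$ for an integer $m(z)$. The shadowing orbit has rotation number $m/n\le\omega_*$. By irrationality, $m(z)-n(z)\omega_*<0$ almost everywhere on $B$. But Kac's formula and the invariance of $\mu|_B$ under the return map give
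$$\int_B(m-n\omega_*)\,d\mu=\int(x_1-x_0-\omega_*)\,d\mu=0 .$$
This contradiction and ergodic decomposition prove the first assertion.

If (6) failed, there would be segments with $N\to\infty$, $\omega_N\to\omega_*$ and $\lambda_N>\delta$. By Lemma 2, we may assume that their empirical measures $\mu_N$ converge to an invariant measure $\mu$ on $\Sigma$. On these segments $v_n^2=O(N)$. Submultiplicativity then gives, for each fixed $m$,
$$\lambda_N\le\int\lambda_m\,d\mu_N+O\!\left(\frac{\ln N}{N}\right).$$
The function $\lambda_m$ grows at most logarithmically in $|v|$, and the second moments of $\mu_N$ are bounded. Hence the integral tends to $\int\lambda_m\,d\mu$. This tends to zero as $m\to\infty$, a contradiction. ∎

Cantori of twist maps can be uniformly hyperbolic [11]. Those of maximal rotation number never are, however strong the perturbation. In particular, periodic orbits with rotation numbers $r/q\to\omega_*$ have Greene residues of modulus at most $e^{o(q)}$, even after breakup.

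## VI. Shearless cantori

A *shearless cantorus* is a minimal invariant Cantor set on which every orbit has the maximal rotation number $\omega_*$, assumed irrational. Proposition 2 does not exclude nontrivial connected components. We exclude them by studying the parameters at which periodic orbits are born.

Call a parameter with $\varepsilon>0$ a *threshold* if $\omega_*=r/q$ is rational there and it is a limit of parameters with $\omega_*<r/q$. Put $G=T^{-r}F^q$. This map extends to a holomorphic automorphism of $\mathbb C^2$. We shall show that $\Sigma$ is countable at a threshold.

**Lemma 3.** *For $\varepsilon>0$, the fixed points of $G$ in $\mathbb C^2$ are isolated.*

*Proof.* Ax's theorem [19] says the following. If holomorphic germs $f_1,\dots,f_d$ of one variable, with $d\ge1$, are linearly independent over $\mathbb Q$ modulo constants, then the field $\mathbb C(f_1,\dots,f_d,e^{f_1},\dots,e^{f_d})$ has transcendence degree at least $d+1$ over $\mathbb C$.

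Suppose that there is a nonconstant holomorphic germ of fixed points. Since $v_n^2=a-x_n+x_{n-1}$, the $x_n$ are not all constant. Among the functions $2\pi\mathrm i\,x_n$, choose a basis $f_1,\dots,f_d$ of their rational span modulo constants.

Every $x_n$ belongs to $\mathbb C(f_1,\dots,f_d)$, so every $v_n$ is algebraic over this field. The same holds for $\sin2\pi x_n=(v_n-v_{n+1})/\varepsilon$, and hence for each $e^{f_j}$. The transcendence degree is then at most $d$, a contradiction. ∎

**Lemma 4.** *At a threshold the following hold in the real plane.*

*(i) No orbit of $G$ visits twice the interior of a closed disk that is disjoint from its image.*

*(ii) Every bounded forward or backward orbit of $G$ converges to a fixed point.*

*(iii) At each fixed point, both eigenvalues of $DG$ equal 1.*

*Proof.* The map $G$ is a limit of orientation-preserving plane diffeomorphisms without fixed points. For these, (i) is Brouwer's lemma [20]. A violation of (i) persists under small perturbations, so (i) holds for $G$.

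By (i), all accumulation points of a bounded orbit are fixed. They are finite in number by Lemma 3, and the steps of the orbit tend to zero. This proves (ii).

A fixed point without the eigenvalue 1 would persist under perturbation. Since $\det DG=1$, (iii) follows. ∎

We next construct complex separatrices for these fixed points, allowing any degree of degeneracy. Related real results are in [21].

**Lemma 5.** *Let $P$ be a real fixed point of $G$ at a threshold. There are finitely many injective holomorphic immersions $\psi:\mathbb C\to\mathbb C^2$ with $\psi(t+1)=G\psi(t)$, each bounded on a sector $|\arg(t-t_2)|\le3\pi/4$ with $t_2$ real, whose images contain every real $z\ne P$ with $G^nz\to P$.*

*For such a point $z$ and any $\delta>0$ there are $c,\nu>0$ such that, for every $n\ge1$, orbits starting within $cn^{-\nu}$ of $z$ stay within $\delta$ of its orbit for $n$ iterations.*

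*Proof.* Place $P$ at the origin. Below, $c$ and $C$ denote positive constants.

*Step 1: an approximate Hamiltonian.* By Lemma 3, $|G(z)-z|\ge c|z|^L$ near $0\in\mathbb C^2$, for some integer $L\ge2$.

Because $DG(0)$ is unipotent, $G$ acts unipotently on each space of jets. Its logarithm is a real formal vector field with nilpotent linear part. The flow of this field is polynomial in time on each jet and preserves area at integer times, so it preserves area at all times.

Truncating the formal Hamiltonian gives a real polynomial $H$ with $H(0)=0$. The field $X=(\partial_2H,-\partial_1H)$ has a time-one map $\varphi$ satisfying
$$G=\varphi+O(|z|^{8L}),\qquad|\nabla H|\ge c|z|^L. \tag{7}$$
The second bound follows from $|\varphi(z)-z|\le C|X(z)|$.

Near the origin, the real zero set of $H$ consists of finitely many half-branches. Each is an incoming or an outgoing trajectory of $X$. After a rotation of the axes, an incoming one has a Puiseux parametrization $(s^m,o(s^m))$, $s>0$, on which
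$$\dot s=-c_0s^{k+1}(1+O(s)),\qquad c_0>0.$$
Nilpotency gives $k\ge1$, and (7) gives $\beta:=m/k\ge1/L$.

The variable $w=(c_0ks^k)^{-1}$ obeys $\dot w=1+O(|w|^{-1/k})$. Integrating along rays from a large real $t_0$, with $w(t_0)=t_0$, we continue the trajectory $\gamma=(\gamma_1,\gamma_2)$ holomorphically to $|\arg(t-t_0)|<5\pi/6$. There $w/t\to1$ as $t\to\infty$.

We work at bounded distance from the sector $W=\{|\arg(t-t_1)|<4\pi/5\}$, with $t_1\gg t_0$, and put $\rho(t)=|t|^{-\beta}$. Then
$$|\gamma|\asymp\rho,\qquad|\gamma'|\asymp|\gamma_1'|\ge c\rho^L,$$
and $\gamma_1'$ is asymptotic to a constant times $t^{-\beta-1}$. In particular, $\gamma_1$ is univalent on distant disks of any fixed radius. Since $|t+j|\ge c(|t|+j)$ for $t\in W$ and $j\ge0$,
$$\sum_{j\ge0}\rho(t+j)^p\le C|t|\rho(t)^p\le C\rho(t)^{p-L}\qquad(p\ge2L). \tag{8}$$

*Step 2: the separatrix.* We have $\partial_2H(\gamma)=\gamma_1'$, and the second derivatives of $H$ are bounded. So for $|E|\le\rho^{3L}$ there is a unique point $\Psi(t,E)$ near $\gamma(t)$ with first coordinate $\gamma_1(t)$ and with $H=E$. The map $\Psi$ is holomorphic, and $|\Psi-\gamma|\le C|E|\rho^{-L}$.

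Conversely, a point at distance $d=O(\rho^{4L})$ from $\gamma(t)$ equals $\Psi(t',E)$, with $|t'-t|\le Cd\rho^{-L}$ and $|E|\le Cd$.

In the tube $|E|\le3\rho^{5L}$, the point $G\Psi(t,E)$ lies within $C\rho^{4L}$ of $\gamma(t+1)$. Hence
$$G\Psi(t,E)=\Psi(t+1+g,\;E+e),\qquad|g|\le C\rho^{3L},\quad|e|\le C\rho^{8L}, \tag{9}$$
where $g$ and $e$ are holomorphic in $(t,E)$.

A sequence $\Psi(t+j+\tau_j,E_j)$ in the tube, with $\tau_j,E_j\to0$, follows (9) exactly when
$$\tau_j=-\sum_{i\ge j}g(t+i+\tau_i,E_i),\qquad E_j=-\sum_{i\ge j}e(t+i+\tau_i,E_i). \tag{10}$$
Use the norm $\sup_j\max\{|\tau_j|,\;|E_j|\rho(t+j)^{-5L}\}$. By (8) and (9), the right side of (10) is a holomorphic map on the ball of radius 2, and its $j$th normalized entries are $O(\rho(t+j)^{2L})$. For large $t_1$, Cauchy's estimate makes it a contraction of the unit ball.

Its fixed point is holomorphic in $t\in W$. Put $\psi(t)=\Psi(t+\tau_0,E_0)$. This function is bounded on $W$, and uniqueness gives $\psi(t+1)=G\psi(t)$. It extends to $\mathbb C$ by means of $G^{-1}$.

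Since $\tau_0\to0$ as $t\to\infty$, the first coordinate $\gamma_1(t+\tau_0)$ is univalent on any disk translated far enough to the right. The functional equation then shows that $\psi$ is an injective immersion.

*Step 3: every convergent orbit lies on a separatrix.* Let $\zeta_n=G^nz\to0$, with $z\ne0$ real. The disk of radius $c|\zeta_n|^L$ about $\zeta_n$ is disjoint from its image. By Lemma 4(i), the orbit therefore has at most $Cd^{-2L}$ points in each small annulus $d/2<|\zeta|\le d$.

Call $n$ a *record* if $|\zeta_n|\ge|\zeta_j|$ for all $j\ge n$. There are infinitely many records. At a late record, (7) and summation over dyadic annuli give
$$|H(\zeta_n)|\le C\sum_{j\ge n}|\zeta_j|^{8L}\le C|\zeta_n|^{6L}. \tag{11}$$
Moving in the direction of the gradient, we find a real zero of $H$ within $C|\zeta_n|^{5L}$ of $\zeta_n$.

Along a half-branch, the distance to the origin changes by at least $c|\zeta_n|^L$ in unit time, which dominates these errors. The branch cannot be outgoing, since that would give $|\zeta_{n+1}|>|\zeta_n|$. So it is incoming, and $|\zeta_{n-1}|>|\zeta_n|$. Thus $n-1$ is also a record.

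By downward induction all late times are records, and (11) holds for all of them. By (9), the orbit then stays in the tube of one branch: $\zeta_n=\Psi(t_n,E_n)$, where $t_n-n$ converges to some $t$. Its tail solves (10) in the unit ball. Hence $\zeta_n=\psi(t+n)$, and $z=\psi(t)$.

*Step 4: nearby orbits.* For a second orbit, put $d_n=|\Delta t_n|+|\Delta E_n|\rho_n^{-5L}$, where $\rho_n=\rho(t+n)$ and $\Delta$ denotes the difference from the first orbit. As long as $d_n\le1$, Cauchy's estimate applied to (9) gives
$$d_{n+1}\le(1+C\rho_n^{3L})\,(\rho_n/\rho_{n+1})^{5L}\,d_n .$$
Thus $d_n\le Cn^{5\beta L}d_{n_0}$ after a fixed late time $n_0$. The Euclidean distance between the orbits is $O(d_n)$. This proves the last assertion with $\nu=5\beta L$. ∎

Applying Lemma 5 to $G^{-1}$ and reversing $t$ gives outgoing separatrices $\chi$. They satisfy $\chi(t+1)=G\chi(t)$ and are bounded on sectors of half-angle $3\pi/4$ opening to the left. The next argument adapts Ushiki's theorem that entire maps have no saddle connections [22].

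**Lemma 6.** *At a threshold, only countably many real points have a bounded two-sided orbit under $G$.*

*Proof.* By Lemmas 3–5, it suffices to show that
$$Z=\{(t,t')\in\mathbb C^2:\psi(t)=\chi(t')\}$$
is countable for each incoming $\psi$ and outgoing $\chi$. Otherwise, the nonisolated points of this analytic set form a nonempty closed curve. Both maps are injective immersions, so this curve is the graph of a biholomorphism $\sigma$ between open subsets of $\mathbb C$.

Glue two copies of $\mathbb C$ by $\sigma$. Because the graph is closed, the result is a connected Hausdorff Riemann surface. It has a nonconstant holomorphic map to $\mathbb C^2$, so it is not compact. It contains a copy of $\mathbb C$, so its universal cover is $\mathbb C$.

The inclusion of either copy lifts to an injective entire function, which is affine and therefore onto. So each copy is the whole surface, and $\sigma$ is an automorphism of $\mathbb C$. Since $\sigma(t+1)=\sigma(t)+1$, it is a translation.

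Consequently $\psi$ is bounded on two opposite sectors of half-angle $3\pi/4$. These cover the plane outside a compact set. Liouville's theorem makes $\psi$ constant, a contradiction. ∎

**Theorem 3.** *Take any continuous parameter path with $\varepsilon>0$ that starts where $\omega_*=\omega_-$ and ends where $\omega_*=\omega_+>\omega_-$. For a residual set of irrational $\omega\in(\omega_-,\omega_+)$, the following hold at the first point of the path where $\omega_*=\omega$:*

*(i) $\Sigma$ is totally disconnected, and each of its minimal subsets is a shearless cantorus;*

*(ii) there is no rotational invariant curve with rotation number $\omega$.*

*Proof.* Let $s(\omega)$ be the first value of the path parameter at which $\omega_*=\omega$. By Theorem 1, $s$ is well defined, increasing and left continuous. For rational $\omega$ it marks a threshold.

For an integer $j\ge1$, let $\Sigma^j_\omega$ be the set defined at $s(\omega)$ by (5), with $j$ in place of 1. It lies in $v^2\le j+1$. Let $U_j$ be the set of $\omega$ for which every component of $\Sigma^j_\omega$ has diameter less than $1/j$.

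We claim that $U_j$ contains an interval immediately to the left of each rational $r/q\in(\omega_-,\omega_+)$. Otherwise there are continua of diameter at least $1/j$ in $\Sigma^j_\omega$, for a sequence $\omega\uparrow r/q$. A Hausdorff limit of them is a continuum of diameter at least $1/j$. The inequalities defining $\Sigma^j_\omega$ pass to the limit, so this continuum lies in $\Sigma^j_{r/q}$. But that set is countable by Lemma 6.

Thus each $U_j$ contains a dense open set, and the irrationals in $\bigcap_jU_j$ form a residual set. For these $\omega$, all the sets $\Sigma^j_\omega$ are totally disconnected, because they increase with $j$.

A minimal subset of $\Sigma$ is infinite, since $\omega$ is irrational. It therefore has no isolated points, which proves (i). On a rotational invariant curve, the deviations from rigid rotation are bounded. A curve with rotation number $\omega$ would thus lie in some $\Sigma^j_\omega$, which proves (ii). ∎

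The value of $\omega_*$ runs from 0 to 1 as $a$ does. Applying Theorem 3 to lines of constant $b$, and to the paths of Proposition 1, gives the following.

**Corollary.** *For every $b>0$, shearless cantori with a residual set of rotation numbers in $(0,1)$ occur as $a$ varies in $(0,1)$. For every $n$, they also occur, with a residual set of rotation numbers, at parameters where the barrier is broken but every crossing of $|v|<h_*$ takes more than $n$ iterations.*

## VII. Stickiness

Fix $h>h_0:=(a-\omega_*+5/2)^{1/2}$. The *escape time* of a point is the first $n\ge0$ with $|v_n|\ge h$. For $a>2/3$ we may take the boundaries $y=\pm2$ used in [4], since then $\omega_*\ge1/2$.

Let $A(N)$ be the area of the set of points whose escape time is finite and at least $N$. Permanently trapped orbits, such as those inside islands, are not counted.

**Theorem 4.** *Assume that the barrier is broken.*

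*(i) If $\omega_*$ is irrational, then $\lim_{N\to\infty}N^{-1}\ln A(N)=0$. More precisely, there is $k$, independent of $N$, such that a set of area $e^{-o(N)}$ consists of points with*
$$v_{-k}<-h,\qquad|v_n|<h\quad(1\le n\le N),\qquad v_{N+k}>h. \tag{12}$$

*(ii) At a threshold, $A(N)\ge cN^{-p}$ for some $c,p>0$ and all $N\ge1$.*

*Proof.* *Step 1: confined segments.* Put $J=J_N$ and
$$Q=\{z:\;0\le x_0\le1/2,\;\;(J-1)/2\le x_N\le J/2\}.$$
For $z\in Q$, apply (3) between the times $0$ and $n$, and its contrapositive between the times $n$ and $N$. This gives
$$n\omega_*-3/2<x_n<n\omega_*+1\qquad(0\le n\le N). \tag{13}$$
By (1), $|v_n|<h_0$ for $1\le n\le N$.

*Step 2: continua joining symmetry lines.* By Lemma 1(ii), there are orbits crossing the strip $|v|\le h+1+2\varepsilon$ in each direction in $k$ steps, for some $k$. Take $N>k$.

Let $\alpha$ be a continuum in $|v|\le h+\varepsilon$ that meets $\ell_i$ and $\ell_{i+1}$. It meets both $R_i\alpha$ and $R_{i+1}\alpha$. The translates of $\alpha\cup R_0\alpha$ therefore form a connected periodic chain, which separates the ends of the cylinder and lies in $|v|\le h+2\varepsilon$.

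The upward crossing orbit starts below this chain, so it ends below the image of the chain under $F^k$. That image is $F^k\alpha\cup R_0F^{-k}\alpha$, and $R_0$ changes heights by at most $\varepsilon$. The same reasoning applies to the downward orbit. Hence
$$F^k\alpha\cup F^{-k}\alpha\ \text{ meets both }\{v>h+1\}\text{ and }\{v<-h-1\}. \tag{14}$$

*Step 3: a slow crossing orbit.* By Theorem 1, the open connected set $\{x_N>J/2\}$ meets $\ell_0$. It extends arbitrarily far to the right, so it contains a path $\xi$ from $\ell_0$ to $\ell_1$ within the strip $V=\{0\le x\le1/2\}$. High up in $V$ we have $x_N<(J-1)/2$.

Any path in $V$ from $\xi$ to large $v$ thus has a subpath in $Q$ whose image $\alpha$ under $F^N$ joins $\ell_J$ to $\ell_{J-1}$. By Step 1, $F^{-k}\alpha$ lies in $|v|<h_0$. By (14), the subpath must meet the compact set
$$Y=\{z\in Q:\;v_{N+k}\ge h+1\}.$$

So $Y$ separates $\xi$ from the upper end of $V$. By the Phragmén–Brouwer property of a simply connected strip [23], one component $\alpha'$ of $Y$ does so too. This component meets the vertical rays above both endpoints of $\xi$, and hence joins $\ell_0$ to $\ell_1$.

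By Step 1, $\alpha'$ lies in $|v|<h_0+\varepsilon$ and $F^k\alpha'$ lies in $|v|<h_0$. Applying (14) to $\alpha'$ gives a point $z^{(N)}\in Q$ with
$$v_{-k}<-h-1,\qquad v_{N+k}\ge h+1 .$$

*Step 4: irrational case.* By (13), each $m$-step piece of the orbit of $z^{(N)}$ between the times $0$ and $N$ has FTRN greater than $\omega_*-5/(2m)$. Given $\delta>0$, Theorem 2 provides an $m$, independent of $N$, with $\|DF^m\|\le e^{\delta m}$ at the start of every such piece. By uniform continuity, $\|DF^m\|\le e^{2\delta m}$ within a fixed distance of these points.

The disk of radius $c_\delta e^{-2\delta N}$ about $z^{(N)}$ therefore follows its orbit for $-k\le n\le N+k$, at distance less than $\min(1,h-h_0)$. All its points satisfy (12). Its image under $F$ gives
$$A(N)\ge\pi c_\delta^2e^{-4\delta N}.$$
Since $\delta$ is arbitrary and $A(N)\le2h$, (i) follows.

*Step 5: threshold case.* Let $w$ be a limit point of $F^Nz^{(N)}$ on the cylinder. Its $k$th iterate has $v\ge h+1$, while its whole past lies in $|v|\le h_0$. In particular it is not periodic. By (13), its backward orbit under $G$ is bounded, so it converges to a fixed point by Lemma 4.

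Apply Lemma 5 to $G^{-1}$. A disk of radius $cn^{-\nu}$ about $w$ stays in $|v|<h$ for $qn$ backward iterations of $F$, and leaves that strip within $k$ forward iterations. Its image under $F^{-qn}$ gives $A(qn)\ge\pi c^2n^{-2\nu}$. Since $A$ is nonincreasing, (ii) follows. ∎

By Lemma 2, the slow orbits of Step 3 spend all but a vanishing fraction of their stay near $\Sigma$. The delay is thus produced by the remnant of the shearless curve, and it affects orbits that do cross the barrier. A related link between zero exponents and slow convergence, for boundary curves of twist maps, appears in [24].

## VIII. Conclusions

The simulations of [4] suggested that large finite-time rotation numbers mark a sticky remnant of the shearless curve. We have shown that the largest values single out a compact invariant set, and determine its rotation number with error below $1/N$. For a residual set of rotation numbers, the minimal pieces of this set are shearless cantori. They exist at every perturbation amplitude and within broken barriers of arbitrarily small flux.

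The stickiness comes from the extremality of the rotation number. A hyperbolic remnant with irrational rotation number would be shadowed by periodic orbits that rotate faster, and at the maximum there are none. Its exponents must vanish, and escape after breakup cannot be exponential.

Several points remain open:

- For a prescribed irrational, such as the inverse golden mean, we obtain after breakup a Cantor set of connected components, zero exponents and subexponential escape. We have not shown that the components are points.
- We have not proved that the cantori are conjugate to Denjoy minimal sets, nor computed the flux through them.
- Our results concern the global maximum of the rotation number, and not the secondary extrema that appear with meanders.
- We make no claim of stickiness inside an interval where $\omega_*$ is locked at a rational value. We have also not determined which case holds at the particular parameters simulated in [4].

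## References

[1] D. del-Castillo-Negrete and P. J. Morrison, Phys. Fluids A **5**, 948 (1993).

[2] D. del-Castillo-Negrete, J. M. Greene, and P. J. Morrison, Physica D **91**, 1 (1996).

[3] J. D. Szezech Jr. *et al.*, "Transport properties in nontwist area-preserving maps," Chaos **19**, 043108 (2009).

[4] J. D. Szezech Jr., I. L. Caldas, S. R. Lopes, P. J. Morrison, and R. L. Viana, "Effective transport barriers in nontwist systems," Phys. Rev. E **86**, 036206 (2012).

[5] M. Mugnaine *et al.*, "Shearless effective barriers to chaotic transport induced by even twin islands in nontwist systems," Phys. Rev. E **110** (2024).

[6] J. N. Mather, Topology **21**, 457 (1982); S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983).

[7] R. S. MacKay, J. D. Meiss, and I. C. Percival, Physica D **13**, 55 (1984).

[8] J. D. Meiss, "Thirty years of turnstiles and transport," Chaos **25**, 097602 (2015); arXiv:1501.04364.

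[9] A. Delshams and R. de la Llave, SIAM J. Math. Anal. **31**, 1235 (2000).

[10] V. Kaloshin, I. Koval, and Y. Pan, "Isoenergetic degeneracy generically creates meandering invariant tori," arXiv:2606.09696.

[11] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990); R. S. MacKay and J. D. Meiss, Nonlinearity **5**, 149 (1992).

[12] J. Conejeros and F. A. Tal, "Applications of forcing theory to homeomorphisms of the closed annulus," arXiv:1909.09881.

[13] M. J. Capiński, M. Gröger, A. Passeggi, and F. A. Tal, "Conditions implying annular chaos: quantitative results and computer assisted proofs," arXiv:2506.06608.

[14] J. Moser, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II, 1 (1962).

[15] J. Kang, "On reversible maps and symmetric periodic points," arXiv:1410.3997.

[16] S. Addas-Zanata, "Uniform bounds for diffeomorphisms of the torus and a conjecture of Boyland," J. London Math. Soc. **91**, 537 (2015).

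[17] W. H. Gottschalk and G. A. Hedlund, *Topological Dynamics* (AMS, 1955).

[18] A. Katok, Publ. Math. IHÉS **51**, 137 (1980), Main Lemma.

[19] J. Ax, "On Schanuel's conjectures," Ann. of Math. **93**, 252 (1971).

[20] J. Franks, "Generalizations of the Poincaré–Birkhoff theorem," Ann. of Math. **128**, 139 (1988), Section 1.

[21] F. Dumortier, P. R. Rodrigues, and R. Roussarie, *Germs of Diffeomorphisms in the Plane*, Lecture Notes in Math. 902 (Springer, 1981).

[22] S. Ushiki, C. R. Acad. Sci. Paris Sér. A **291**, 447 (1980).

[23] R. L. Wilder, *Topology of Manifolds* (AMS, 1949), Chapter II.

[24] M.-C. Arnaud and P. Berger, "The non-hyperbolicity of irrational invariant curves for twist maps and all that follows," arXiv:1411.7072.
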